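# A short proof of the uniqueness of billiard coding in polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two distinct billiard trajectories in a polygon that hit the same sequence of edges are both periodic. This gives the theorem of Galperin, Krüger and Troubetzkoy for simply connected polygons and Li's extension to polygons with holes, and it removes Li's hypothesis on the holes. The proof uses only unfolding, a lemma on overlapping trapezoids, and the pigeonhole principle.

## 1. Introduction

A *table* is a finite family of pairwise disjoint bounded open segments in the plane, called *edges*. Their endpoints are the *vertices*. The open sides of any polygon, with or without holes or slits, form a table.

A *trajectory* is a sequence of points $x_0,x_1,\dots$ such that:

- each $x_n$ lies on an edge $\alpha_n$ and is not a vertex;
- $x_{n+1}\ne x_n$, and the open segment $(x_n,x_{n+1})$ meets no edge;
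- for $n\ge1$, the unit direction $v_n$ of $x_{n+1}-x_n$ is the mirror image of $v_{n-1}$ in $\alpha_n$.

Its *code* is the sequence $(\alpha_n)_{n\ge0}$. Note that $v_n$ is not parallel to $\alpha_n$, so $\alpha_{n+1}\neq\alpha_n$. The state $(x_n,v_n)$ determines both the next state and the previous one. Hence a trajectory in which a state occurs twice is *periodic*: for some $p\ge1$ we have $x_{n+p}=x_n$ for all $n\ge0$.

**Theorem.** *On any table, two distinct trajectories with the same code are both periodic.*

**Corollary.** *In any polygon, with arbitrary holes, a non-periodic sequence of edges is the code of at most one initial state $(x_0,v_0)$.*

The corollary follows because a periodic trajectory has a periodic code. It holds whether the two sides of a slit carry the same label or different ones.

### Previous results

Galperin, Krüger and Troubetzkoy [GKT] proved the corollary for simply connected polygons. There, two trajectories with the same code bound a strip free of vertices. The proof passes to a uniformly recurrent limit strip, given by Birkhoff's theorem, enlarges it to maximal width, and finds a vertex inside the original strip. This recurrence argument is still the one presented in [F, §3]. Skripchenko and Troubetzkoy [ST, §2.2] follow it for backward codes in polygons with one-sided mirrors.

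When there are holes, a vertex inside the strip is no contradiction, because a whole hole can pass between the two trajectories. Li [L] overcame this and proved the corollary for polygons whose holes have non-zero minimal diameter, that is, no hole is a slit. This is the strongest previous result I know. Besides Birkhoff's theorem and the theorem of [GKT] on periodic codes, its proof uses a coding of pairs that records the holes, generalised trajectories through vertices, a pair of nearly maximal separation, and a case analysis of blocking vertices.

### What is new

The proof below uses none of these tools and quotes no result about billiards. It works only with the two given trajectories, constructs no limit trajectory, and needs no separate treatment of holes. For that reason it also covers slits, which [L] excludes.

Here is the idea. The two trajectories bound a band of constant width. Two nearly parallel passages of this band keep hitting the same edges while they partly overlap, whatever lies inside them (§3). So a close return either closes up or drifts slowly sideways by a definite amount (§4). Now let $u_n$ be the signed distance from a fixed point to the middle line of the band. If the band never closes up, the drift turns long runs with $u_n\ge s$ into long runs with $u_n\ge s+\frac12$. This is impossible for a bounded sequence (§5).

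Unfolding [ZK] and Lemma 1 are standard. The rigid band that ignores the obstacles inside it appears in [ST]. Using a return at a small angle to increase a bounded quantity is in the spirit of the flat strip arguments of Cao and Xavier (see [WLW, §4.1]) and of Coudène and Schapira [CS, §3], where the quantity is the width of a limit strip.

## 2. The band

Let $K$ be the closed convex hull of the edges and $D$ its diameter. Given a trajectory, let $\rho_n$ be the reflection in the line of $\alpha_n$, and put
$$G_0=\mathrm{id},\qquad G_n=\rho_1\circ\dots\circ\rho_n .$$
These isometries depend only on the code. By the law of reflection, the segments $G_n[x_n,x_{n+1}]$ lie end to end on the ray from $x_0$ with direction $v_0$.

**Lemma 1** (cf. [GKT, Lemma 1]). *Two trajectories with the same code have the same directions $v_n$.*

*Proof.* First, every trajectory has infinite length. Otherwise $x_n$ converges to a point $z$, which lies in the closure of $\alpha_n$ for all large $n$ and so is a vertex. For these $n$ the angles $\angle x_nzx_{n+1}$ are angles between distinct edges at $z$, so they have a positive lower bound. But $G_nz$ is eventually constant, so they are also the angles subtended at one point by consecutive segments of a ray. Their sum is therefore at most $\pi$, a contradiction.

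Now let $(x_n)$ and $(y_n)$ have the same code. The points $G_nx_n$ and $G_ny_n$ go to infinity along two rays and stay within distance $D$ of each other. So the rays have the same direction $v_0$, and $v_0$ and the code determine every $v_n$. ∎

From now on, $(x_n)$ and $(y_n)$ are distinct trajectories with the same code. Then $x_0\neq y_0$, so their rays lie on distinct parallel lines. Rescale the table so that these lines are at distance $2$; in particular $D\ge2$. Let $h$ be the signed distance to the line midway between them, with $h(x_0)=-1$ and $h(y_0)=1$. Put
$$h_n=h\circ G_n,\qquad m_n=\tfrac12(x_n+y_n).$$

Thus $h_n$ is a signed distance to the line through $m_n$ with direction $v_n$, and
$$h_n=-1 \text{ on } [x_n,x_{n+1}],\qquad h_n=1 \text{ on } [y_n,y_{n+1}],\qquad |h_n|\le D \text{ on } K .$$
Since reflections reverse orientation, whether $h_n$ is positive to the left or to the right of $v_n$ depends only on the parity of $n$.

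Write $G_nm_n=m_0+t_nv_0$. Then $t_{n+1}-t_n$ is the mean of $|x_{n+1}-x_n|$ and $|y_{n+1}-y_n|$. There is $c>0$ such that
$$c\le t_{n+1}-t_n\le D\qquad\text{for all } n. \tag{1}$$
Indeed, suppose both lengths tended to $0$ along a subsequence. Since $|x_n-y_n|\ge2$, the closures of two distinct edges would share two distinct points, and the edges would overlap.

## 3. Overlapping passages hit the same edges

**Lemma 2.** *Suppose that $|v_i-v_j|<1/D$ and that $0<|h_j-h_i|<2$ everywhere on $K$. Then $\alpha_i=\alpha_j$ if and only if $\alpha_{i+1}=\alpha_{j+1}$.*

*Proof.* As $K$ is connected, we may assume $0<h_j-h_i<2$ on $K$, exchanging $i$ and $j$ if necessary. Then
$$|h_j|<1 \text{ on } [x_i,x_{i+1}],\qquad h_j(y_{i+1})>1. \tag{2}$$
Let $T$ be the trapezoid $x_jy_jy_{j+1}x_{j+1}$. It may contain holes, but the only edges that meet its boundary $\partial T$ are $\alpha_j$ and $\alpha_{j+1}$.

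Suppose $\alpha_i=\alpha_j$. For $n=i,j$, the component of $v_n$ normal to this edge has size $2/|x_n-y_n|\ge 2/D$. So $v_i$ and $v_j$ point to the same side of it. By (2), $x_i$ lies strictly between $x_j$ and $y_j$. Hence the path
$$(x_i,x_{i+1})\cup[x_{i+1},y_{i+1}]$$
starts in the interior of $T$. By (2) it ends outside $T$, so it meets $\partial T$.

The open segment $(x_i,x_{i+1})$ does not meet $\partial T$, because it meets no edge and $|h_j|<1$ on it. So $[x_{i+1},y_{i+1}]\subset\alpha_{i+1}$ meets $\partial T$, and $\alpha_{i+1}\in\{\alpha_j,\alpha_{j+1}\}$. Since $\alpha_{i+1}\neq\alpha_i=\alpha_j$, we get $\alpha_{i+1}=\alpha_{j+1}$.

The converse is the same argument with both passages traversed backwards. ∎

## 4. A close return closes up or drifts

Fix an integer $r>2D/c$. For an integer $q\ge1$, call two indices $j>i\ge r$ *$q$-close* if they have the same parity and
$$\alpha_{i+k}=\alpha_{j+k}\ \text{ for } |k|\le r,\qquad |m_i-m_j|<1,\qquad |v_i-v_j|<\frac1{2Dq}.$$
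The first of the displayed conditions will carry us away from a possible crossing of the two middle lines, where Lemma 2 does not apply.

**Lemma 3.** *Let $i<j$ be $q$-close. Put $\theta=|v_i-v_j|$ and $d_k=h_{j+k}-h_{i+k}$.*

*(a) If $\theta=0$, then both trajectories are periodic.*

*(b) Suppose $\theta>0$, and let $M$ be an integer with $4/(c\theta)\le M\le i$. Then there are $q$ consecutive integers $k\in[-M,M]$ such that either $d_k\ge\frac12$ on $K$ for all of them, or $d_k\le-\frac12$ on $K$ for all of them.*

*Proof.* Throughout, we consider only integers $k\ge-i$. Since $i$ and $j$ have the same parity, the gradient of the affine function $d_0$ has length $\theta$. Evaluate $d_0$ along the line $h_i=0$:
$$\varphi_k:=d_0\big(m_i+(t_{i+k}-t_i)v_i\big)=\varphi_0+\sigma\,(t_{i+k}-t_i).$$
Here $|\varphi_0|=|h_j(m_i)|\le|m_i-m_j|<1$. The slope $\sigma$ is, up to sign, the sine of the angle between $v_i$ and $v_j$, so $\theta/2\le|\sigma|\le\theta$.

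Call $k$ *good* if $\alpha_{i+l}=\alpha_{j+l}$ whenever $\min(0,k)<l\le\max(0,k)$. Every $k$ with $|k|\le r$ is good.

If $k$ is good, then $G_i^{-1}G_{i+k}$ and $G_j^{-1}G_{j+k}$ are the same product of reflections $G$. Hence $d_k=d_0\circ G$. Moreover $G$ carries the directions $v_{i+k},v_{j+k}$ to $v_i,v_j$, and the point $m_{i+k}$ to $m_i+(t_{i+k}-t_i)v_i$. So $d_k$ has a gradient of length $\theta$ and takes the value $\varphi_k$ at $m_{i+k}\in K$. Thus, for good $k$,
$$|v_{i+k}-v_{j+k}|=\theta\qquad\text{and}\qquad |d_k-\varphi_k|\le D\theta<\tfrac12\ \text{ on } K. \tag{3}$$

This gives a rule for continuing:

> $(*)$ If $k\neq0$ is good and $D\theta<|\varphi_k|\le\frac32$, then the next integer away from $0$ is good.

Indeed, since $k$ is good, one of the equalities $\alpha_{i+k}=\alpha_{j+k}$ and $\alpha_{i+k+1}=\alpha_{j+k+1}$ holds. By (3), Lemma 2 applies to $i+k$ and $j+k$, and it gives the other.

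(a) Here $\varphi_k=\varphi_0$ for all $k$. If $\varphi_0\ne0$, then every $k\ge0$ is good by $(*)$. Then (3) gives $h_{n+j-i}=h_n+\varphi_0$ on $K$ for all $n\ge i$, which contradicts $|h_n|\le D$. So $\varphi_0=0$, that is, $h_i=h_j$. As $\alpha_i=\alpha_j$, this forces $x_i=x_j$ and $y_i=y_j$. Since also $v_i=v_j$, both trajectories are periodic.

(b) Let $k$ run through $0,1,\dots,M$ if $\sigma\varphi_0\ge0$, and through $0,-1,\dots,-M$ otherwise. Then $\varphi_k$ does not change sign. By (1), at each step $|\varphi_k|$ increases by at least $c\theta/2$ and at most $D\theta<1/(2q)$. It starts below $1$ and ends at or above $Mc\theta/2\ge2$. So there are $q$ consecutive values of $k$ with
$$1\le|\varphi_k|\le\tfrac32 .$$
Once $|k|\ge r$ we have $|\varphi_k|\ge rc\theta/2>D\theta$. By $(*)$, therefore, $k$ remains good as long as $|\varphi_k|\le\frac32$. In particular these $q$ values are good, and (3) gives the conclusion. ∎

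## 5. Proof of the theorem

Suppose that the two trajectories are not both periodic. Fix a point $o\in K$ and put $u_n=h_n(o)\in[-D,D]$. Call a real number $s$ *sustained* if $u_n\ge s$ on arbitrarily long runs of consecutive indices. Then $-D$ is sustained, and no $s>D$ is. We get a contradiction by showing that **if $s$ is sustained, then so is $s+\frac12$.**

Fix $q\ge1$. Cut $K$ into finitely many pieces of diameter less than $1$, and the unit circle into finitely many arcs of diameter less than $1/(2Dq)$. Classify each index $n\ge r$ by its parity, the word $\alpha_{n-r}\dots\alpha_{n+r}$, the piece containing $m_n$, and the arc containing $v_n$. There are finitely many classes. So there is $N$ such that any $N$ consecutive indices $\ge r$ include a $q$-close pair $i<j$.

For such a pair, $v_i\ne v_j$ by Lemma 3(a). Also $v_j=Rv_i$, where $R$ is a product of $j-i$ linear reflections in directions of edges. As $j-i$ is even and less than $N$, the map $R$ is one of finitely many rotations. A rotation moves all unit vectors by the same distance. Hence $|v_i-v_j|\ge\gamma$ for some $\gamma>0$ that depends only on $N$ and the table.

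Choose an integer $M\ge\max\big(r,\,4/(c\gamma)\big)$. Since $s$ is sustained, there is a run of $N+2M$ consecutive indices on which $u_n\ge s$. Take a $q$-close pair $i<j$ among the middle $N$ of them. Then $i\ge M$, and
$$u_{i+k}\ge s,\qquad u_{j+k}\ge s\qquad\text{for } |k|\le M .$$
By Lemma 3(b), one of these two sequences exceeds the other by at least $\frac12$ for $q$ consecutive values of $k\in[-M,M]$. So $u_n\ge s+\frac12$ on a run of $q$ indices. As $q$ was arbitrary, $s+\frac12$ is sustained. ∎

**Remark.** The fact that a periodic code forces a periodic trajectory [GKT, Theorem 1] is an input in [L]. Here it is a consequence. If the code has period $p$, then $(x_n)$ and $(x_{n+p})$ have the same code, so either they coincide or the theorem applies.
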